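# Sharp tail estimates for the periodic approximation of the diffusion matrix without ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diffusion matrix of a random walk among i.i.d. conductances on $\mathbb Z^d$ can be approximated by that of an $N$-periodic environment. We determine the probability that the error exceeds $t$, up to constant factors in the exponent and in $t$, from the central limit scale to $t$ of order one. The conductances may have any non-constant supercritical law with finite mean. The error has Gaussian tails at scale $N^{-d/2}$ if and only if the conductances and their inverses have an exponential moment. For Bernoulli percolation the exponent is $\min\{t^2N^d,\ t^{1-1/d}N^{d-1}\}$.

## 1. Introduction

Let $\mathcal D_0$ be the diffusion matrix of the reversible random walk among i.i.d. conductances on $\mathbb Z^d$, $d\ge2$. Let $\dot{\mathcal D}_N$ be the diffusion matrix obtained by repeating the conductances of a cube of side $N$ periodically. For uniformly elliptic conductances, $\dot{\mathcal D}_N\to\mathcal D_0$ by Owhadi [O] and Caputo and Ioffe [CI]. Boivin [B, Theorem 1] proved for each entry that
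$$\mathbb P\big(|\dot{\mathcal D}^{ij}_N-\mathbb E\dot{\mathcal D}^{ij}_N|\ge tN^{-\nu}\big)\le4\exp(-ct),\qquad 2\nu=\max\{\alpha,d-4+\alpha\},$$
where $\alpha$ is a Hölder exponent.

More is now known in the uniformly elliptic case, usually for the effective conductance, which differs from $\dot{\mathcal D}_N$ by a normalization. Gloria, Neukamm and Otto [GO1, GNO] obtained the variance bound $N^{-d}$ and the bound $N^{-d}\log^dN$ on the bias. Central limit theorems are in [R, GN, DGO]. Fischer [F] has moderate deviation estimates down to probabilities $\exp(-N^\beta)$, for some $\beta>0$. Nearly Gaussian tails for averages of the corrector gradient are in [AKM, GO2].

Without ellipticity, Armstrong and Dario [AD, D] proved estimates with stretched exponential tails on percolation clusters. Gloria and Qi [GQ] bounded the corrector when the conductances and their inverses have high moments.

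The purpose of this paper is to find the true order of the tail, with no ellipticity. Theorem 1 says that $\dot{\mathcal D}_N$ is exactly as concentrated as the empirical mean of the conductances, except for one competing mechanism. A flat crack of diameter $1/s$, made of conductances smaller than $s$, lowers the total energy by about $s^{-d}$. The logarithmic cost of lowering it by $V$ with such cracks is
$$J_-(V)=V\inf_{s\ge V^{-1/d}}s\Big(1+\log\frac1{\mathbb P(a\le s)}\Big).\tag{1}$$
In Boivin's setting, the theorem replaces $\nu$ by $d/2$ and $\exp(-ct)$ by $\exp(-ct^2)$ for all $t$. It also allows centering at $\mathcal D_0$ and gives a matching lower bound. We do not identify the constants in the exponent.

Section 3 proves moment bounds for the periodic corrector under a general law. It follows the sensitivity method of [GO1, GNO, GQ], with a renormalization in the spirit of [AP, AD].

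Section 4 compares an exceptional environment with a typical one by Marton's coupling [M]. The use of this coupling for concave functions goes back to Marton and Samson [S]. The new step is to fix the large defects of the exceptional environment before coupling, and then to route the typical current around them at the optimal cost. Section 5 contains the lower bounds.

We use the following notation. Distances are $\ell_\infty$-distances, $B(x,r)$ is a ball, and $B_r=B(0,r)$. The canonical basis is $(z_i)$, and "first" refers to the lexicographic order. For an edge $e=(x,x+z_i)$, put $\nabla u(e)=u(x+z_i)-u(x)$ and let $B(e,r)$ be the set of edges of $B(x,r)$. Matrices carry the operator norm, $\|\cdot\|_p$ is the norm of $L^p(\mathbb P)$, and $|\cdot|_p$ is the $\ell_p$ norm. Constants $c,C$ depend on $d$, the law of the conductances and the exponents involved, while $C_d$ depends only on $d$. The period $N$ is assumed large.

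## 2. The stationary environment

The conductances $a_e\ge0$ are i.i.d. copies of a variable $a$. Throughout, we assume that
$$a\text{ is not constant},\qquad \mathbb P(a>0)>p_c(\mathbb Z^d),\qquad\langle a\rangle:=\mathbb Ea<\infty.\tag{H}$$
Let $T_x$ denote the shifts. For a Euclidean unit vector $\xi$, set
$$A_0=\inf_\psi\sum_{i=1}^d\mathbb E\big[a_{(0,z_i)}(\xi_i+\psi\circ T_{z_i}-\psi)^2\big],\tag{2}$$
where $\psi$ runs over the bounded functions of finitely many conductances. By the lattice symmetries, $A_0$ does not depend on $\xi$. We define the diffusion matrix by the usual formula
$$\mathcal D_0=\theta\,\mathrm{Id},\qquad\theta=\frac{A_0}{d\langle a\rangle}.$$

## 3. The periodic approximation

From now on the conductances are i.i.d. on the edges of the torus $(\mathbb Z/N\mathbb Z)^d$ and extended periodically. Sums with no stated range are over one period. Put $\mathcal E(u,w)=\sum a_e\nabla u(e)\nabla w(e)$ and $\mathcal E(u)=\mathcal E(u,u)$. Define
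$$F=\min_{\chi\text{ periodic}}\mathcal E(\xi\cdot x+\chi),\qquad S=\sum a_e,\qquad\bar a_N=\frac S{dN^d}.$$
As in [B], the symmetric matrix $\dot{\mathcal D}_N$ is given by $\xi\cdot\dot{\mathcal D}_N\xi=F/S\in[0,1]$, with $0/0=0$. A function $u$ is harmonic at $x$ if $\sum_{y\sim x}a_{xy}(u(y)-u(x))=0$.

We will use one family of flows twice. For a cube $B$ and $x\in B$, average over $y\in B$ the unit flow along a lattice path that follows the segment $[x,y]$. This gives a flow $\kappa$ in $B$ with
$$\operatorname{div}\kappa=\delta_x-1_B/|B|,\qquad|\kappa(e)|\le C_d(1+|e-x|)^{1-d}.\tag{3}$$

### 3.1 Good sites and islands

An edge is *open* if $a_e>0$, *moderate* if $\delta\le a_e\le1/\delta$, and *high* if $a_e>1/\delta$. A site $z$ is *good* if:

- every open edge of $B(z,2L)$ is moderate;
- the open edges of $B(z,2L)$ form exactly one component $\mathcal C_z$ of diameter at least $L$;
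- $B(z,L)$ contains an open path of diameter at least $L$.

Let $p_z$ be the first vertex lying on such a path. If $z,z'$ are good and $|z-z'|\le L$, then $p_z\in\mathcal C_{z'}$.

In supercritical percolation the last two properties hold with probability at least $1-C\exp(-cL)$ [PP, AP]. We fix $L$, and then $\delta$, so that the probability $\beta$ of being bad satisfies $\beta L^d\le1/C_d$, with $C_d$ as large as needed below.

A *bad cluster* is a $*$-connected component of bad sites in $\mathbb Z^d$. Fix a threshold $1\le k\le\sqrt N$. Let $K$ be the union of the bad clusters of diameter greater than $k$.

For any other bad cluster $W$, its *filling* $\hat W$ is the union of $W$ and the finite components of its complement. Let $\partial W$ be the set of sites outside $\hat W$ that are $*$-adjacent to $W$. These sites are good, and $\partial W$ is connected by a theorem of Kesten (see [T]).

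If $W\ne W'$ are bad clusters, the connected set $W+B_1$ avoids $W'$. Hence fillings are nested or disjoint, they do not meet $K$, and a filling that meets $\partial W$ strictly contains $\hat W$. The maximal fillings are called *islands*. A good site that lies in no island is *free*. If $\hat W$ is an island, then $\partial W$ consists of free sites.

Let $\rho_x=10L+\operatorname{diam}\hat W$ if $x$ lies in the island $\hat W$, and $\rho_x=10L$ otherwise. Let $\rho_e$ be the larger of the values at the endpoints of $e$.

**Lemma 1.** *We have $\mathbb P(\rho_x>r)\le C\exp(-cr)$ and $\mathbb P(K\ne\emptyset)\le CN^d\exp(-ck)$. For $m\ge1$, deterministic weights $0\le\Theta_e\le1$ and $\lambda=ck^{-m-d}$,*
$$\mathbb E\exp\Big(\lambda\sum\Theta_e\rho_e^m\Big)\le\exp\Big(C\lambda\sum\Theta_e\Big).\tag{4}$$

*Proof.* In a $*$-connected set, take a maximal subset with mutual distances greater than $4L$. It is $9L$-connected, it contains a fraction at least $(9L)^{-d}$ of the sites, and its sites are bad independently. At most $(C_dL^d)^n$ such sets of $n$ sites contain a given site. So a bad $*$-path from a given site to distance $r\le k+1$ has probability at most $C\exp(-cr)$. This gives the first two bounds.

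The variable $\rho_e\le Ck$ depends only on $B(e,Ck)$. Split the edges into $Ck^d$ classes within which the $\rho_e$ are independent. Then (4) follows from Hölder's inequality over the classes and the bound $\exp(y)\le1+2y$ on $[0,1]$. ∎

### 3.2 Periodic corrector fields

The minimizer in the definition of $F$ is not determined on finite open clusters. We fix its values there with a map $\pi:\mathbb Z^d\to\mathbb Z^d$, defined on each open cluster as follows. Isolated sites count as clusters.

- If the cluster lies in an island $\hat W$, then $\pi=p_z$, where $z$ is the first site of $\partial W$.
- Otherwise, if it has diameter less than $L$ and contains a good site, then $\pi=p_z$, where $z$ is its first good site.
- On every other cluster, $\pi$ is the identity.

Call $u$ *admissible* if $u=\tilde u\circ\pi$, where $\tilde u$ is constant on each finite open cluster and harmonic at every site of every island. Then $\nabla u=\nabla\tilde u$ on open edges. Composing a minimizer with $\pi$ therefore gives an admissible minimizer
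$$v=\xi\cdot x+\chi.$$
Its current $j=a\nabla v$ is divergence-free.

Put $\Gamma_x=\mathcal C_x$ if $x$ is free, and $\Gamma_x=\bigcup_{z\in\partial W}\mathcal C_z$ if $x$ lies in the island $\hat W$. If $e=(x,y)$ has no endpoint in $K$, then $\Gamma_e=\Gamma_x\cup\Gamma_y$ is a connected set of moderate edges in $B(e,\rho_e)$.

**Lemma 2.** *Let $u$ be admissible, let $\Phi$ be monotone, and let $e$ have no endpoint in $K$. Then*
$$|\nabla\Phi(u)(e)|\le\sum_{f\in\Gamma_e}|\nabla\Phi(u)(f)|,\tag{5}$$
$$(1+a_e)|\nabla u(e)|\le C\sum_{f\in B(e,\rho_e)}(a_f\wedge1)|\nabla u(f)|.\tag{6}$$

*Proof.* We claim that, for $x\notin K$, the value $u(x)$ lies between the extreme values of $\tilde u$ on $\Gamma_x$. In the first two cases of the definition of $\pi$, we have $\pi(x)\in\Gamma_x$. In the third case, the cluster of $x$ has diameter at least $L$, so each of its good sites $z$ belongs to $\mathcal C_z$. This settles the claim if $x$ is free. If $x\in\hat W$, every open path from $x$ leaves $\hat W$ through $\Gamma_x$, and the maximum principle applies.

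On $\Gamma_e$, either $u=\tilde u$ or $\tilde u$ is constant. This proves (5), and also (6) when $e$ is not high.

The endpoints of a high edge are bad. So the cluster of high edges containing a high edge $e=(x,y)$ lies in an island. Suppose $u(x)>u(y)$, and let $\Omega$ be the set of sites of this cluster where $u\ge u(x)$. The net current out of $\Omega$ is zero, and the high edges leaving $\Omega$ all contribute with the same sign. Hence $a_e|\nabla u(e)|$ is at most the sum of $a_f|\nabla u(f)|$ over the non-high edges touching the cluster. ∎

For a set of edges $E$, let $E^+=\bigcup_{e\in E}B(e,\rho_e)$. The Cauchy–Schwarz inequality and the summability of $(1+|x|)^{-d-1}$ give, for any $(y_f)$,
$$\sum_{e\in E}\rho_e^{-2d-1}\Big(\sum_{f\in B(e,\rho_e)}|y_f|\Big)^2\le C\sum_{f\in E^+}y_f^2.\tag{7}$$

In the rest of Section 3 we take $k=\lfloor\sqrt N\rfloor$. Let $m_0=2d(2d+1)$. For $R\le N$ and a suitable constant $C_0$,
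$$\mathbb P\Big(\sum_{B_{4R}}\rho_e^{m_0}>C_0R^d\Big)\le C\exp(-R^c).\tag{8}$$
To see this, apply (4) with the smaller threshold $R^{1/(m_0+d)}$. Changing the threshold affects $\rho$ on $B_{4R}$ only if $\rho$ exceeds the smaller threshold somewhere in $B_{4R}$.

The translation invariant event
$$\mathcal G=\Big\{K=\emptyset,\ \sum\rho_e^{m_0}\le C_0N^d\Big\}$$
thus has probability at least $1-C\exp(-N^c)$. On $\mathcal G$, let $\sigma$ send each cluster of high edges to its first vertex and fix the other sites. Then
$$cN^d\le F\le CN^d\quad\text{on }\mathcal G.\tag{9}$$
The upper bound comes from the test function $\xi\cdot\sigma(x)$. The lower bound follows from $N^d\le\sum|\nabla v|$, (6) and (7).

On $\mathcal G$, all the $\Gamma_x$ lie in one infinite open cluster, onto which $\pi$ is a retraction. So $\nabla v$ is unique and translation covariant. Call the free sites of this cluster *anchors*.

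Let $\Pi_x$ be the law of the first anchor visited by the walk started at $\pi(x)$, and put $\Pi u(x)=\int u\,d\Pi_x$. Then $\Pi$ is a projection onto the admissible functions. It preserves the values at the anchors, and $\Pi u$ is harmonic off the anchors. The measure $\Pi_x$ is carried by $B(x,\rho_x+\rho_{\pi(x)})$. It is determined by the conductances in this ball and by the islands of $x$ and $\pi(x)$.

### 3.3 Regularity and moment estimates

We first prove a large-scale Hölder estimate by the method of De Giorgi and Moser. A Harnack inequality for general i.i.d. conductances is in [ABDH].

**Proposition 1.** *There are $\alpha\in(0,1)$ and a random variable $R_0\ge1$, with all moments bounded uniformly in $N$, such that the following holds on $\mathcal G$. If $u$ is admissible and harmonic in $B_R$, and $1\le r\le R$, then*
$$\operatorname{osc}_{B_r}u\le CR_0(r/R)^\alpha\operatorname{osc}_{B_R}u.$$

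*Proof.* By (8) and periodicity, we can choose $R_0$ so that $\sum_{B_{4R}}\rho_e^{m_0}\le CR^d$ for all $R\ge R_0$. It suffices to show that $\operatorname{osc}_{B_R}u\le(1-c)\operatorname{osc}_{B_{4R}}u$ when $R\ge R_0\vee C$ and $u$ is harmonic in $B_{4R}$.

For such $R$, we have $\rho\le CR^{1/10}$ on $B_{4R}$. Moreover, the sum of $\rho_e^{2d+1}$ over any $C\nu R^d$ edges of $B_{4R}$ is at most $CR^d\nu^{1-1/2d}$.

Let $r\le2R$ and $\sqrt R\le s\le R$. Composing a Lipschitz cutoff with $\sigma$ gives a function $\eta$ equal to $1$ on $B_{r+s/3}$, supported in $B_{r+s-2}$, with $a_e|\nabla\eta(e)|^2\le C\rho_e^2s^{-2}$. If $f=\Phi(u)$ with $\Phi$ monotone, and $\nabla f\neq0$ on at most $C\nu R^d$ edges of $B_r$, then (5) and (7) give
$$\Big(\sum_{B_r}|\nabla f|\Big)^2\le CR^d\nu^{1-1/2d}\sum_{B_{r+s/3}}a|\nabla f|^2.\tag{10}$$
If $f$ is harmonic, or nonnegative and subharmonic, on the support of $\eta$, testing with $\eta^2f$ gives
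$$\sum_{B_{r+s}}a|\nabla(\eta f)|^2\le\sum_{(x,y)\subset B_{r+s}}a_{xy}f(x)f(y)|\nabla\eta|^2.\tag{11}$$

Normalize so that $0\le u\le1$ on $B_{4R}$ and $u\le1/2$ on at least half of $B_{2R}$. Let $U=1-u+\varepsilon$. On an edge $(x,y)$ with $q=U(y)/U(x)$,
$$\nabla U\,\nabla(\eta^2/U)=|\nabla\eta|^2-\big(\eta(y)q^{-1/2}-\eta(x)q^{1/2}\big)^2.$$
Take $r=2R$ and $s=R$, multiply by $a$ and sum. Since $|q^{1/2}-q^{-1/2}|\ge|\log q|$, we get $\sum_{B_{7R/3}}a|\nabla\log U|^2\le CR^{d-2}$. By (10) and the $\ell_1$ Poincaré inequality,
$$\nu_0:=R^{-d}\big|\{u>1-\varepsilon\}\cap B_{2R}\big|\le C/\log(1/4\varepsilon).$$

Now put $t_i=1-\varepsilon(1+2^{-i})/2$, $r_i=R(1+2^{-i})$ and $\nu_i=R^{-d}|\{u>t_i\}\cap B_{r_i}|$. Apply the isoperimetric inequality in $B_{r_{i+1}}$, then (10) and (11), to $f=(u-t_i)_+$. As long as $2^{i+1}\le\sqrt R$, this gives
$$c\varepsilon2^{-i}R^{d-1}\nu_{i+1}^{1-1/d}\le\sum_{B_{r_{i+1}}}|\nabla f|\le C\varepsilon2^iR^{d-1}\nu_i^{1-1/2d}.$$
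Thus $\nu_{i+1}\le C16^i\nu_i^{1+1/(2d-2)}$. For a small fixed $\varepsilon$, induction gives $\nu_i\le2^{-8di}\nu_0$. At the last step $\nu_i<R^{-d}$, so $u\le1-\varepsilon/2$ on $B_R$. ∎

Define $X_e=1+(1+a_e)|\nabla v(e)|1_{\mathcal G}$. For deterministic $g,\tilde g$ on the edges of the torus, put
$$\Lambda(u)=\sum(g_e+a_e\tilde g_e)\nabla u(e),\qquad Z=\Lambda(v)1_{\mathcal G}.$$

**Proposition 2.** *For all $p<\infty$, $\varepsilon>0$ and $R\ge1$,*
$$\|X_e\|_p\le C,\qquad\|1_{\mathcal G}\operatorname{osc}_{B_R}\chi\|_p\le CR^\varepsilon,\qquad\|Z-\mathbb EZ\|_p\le CN^\varepsilon(|g|_2+|\tilde g|_2).$$

*Proof.* Take $p$ large and let $M=\max_e\|X_e\|_{p+1}$. By (6) and (9), $X_e\le N^C$, so $M$ is finite.

*Step 1: sensitivity.* On $\mathcal G$, the form $\mathcal E$ is positive definite on periodic admissible functions modulo constants, by (6). Let $G$ represent $\Lambda$ on this space. Since $G$ is harmonic off the anchors, and by (6) and (7),
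$$\mathcal E(G,u)=\Lambda(\Pi u)\ \text{ for all periodic }u,\qquad\mathcal E(G)\le C\sum\rho_e^{2d+1}(g_e^2+\tilde g_e^2).\tag{12}$$

Resample the edge $e$, and mark the resulting objects with a superscript $e$. The moment form of the Efron–Stein inequality [BBLM] states that, for $p\ge2$,
$$\|Z-\mathbb EZ\|_p\le C\Big\|\Big(\sum_e(Z^e-Z)^2\Big)^{1/2}\Big\|_p.$$
The complements of $\mathcal G$ and $\mathcal G^e$ contribute at most $C(|g|_2+|\tilde g|_2)$, because $X\le N^C$. On $\mathcal G\cap\mathcal G^e$,
$$Z^e-Z=\Lambda(\Pi(v^e-v))+\big[\Lambda^e(v^e)-\Lambda(\Pi v^e)\big].$$
By (12), the first term equals $(a_e-a_e^e)\nabla G(e)\nabla v^e(e)$. Its absolute value is at most $(1+a_e)|\nabla G(e)|X^e_e$.

To bound the bracket, let $\hat\rho_x$ be the least $r$ such that $\rho\le r'/10$ on $B(x,r')$ for all $r'\ge r$. It has exponential tails. If the distance from $x$ to $e$ on the torus exceeds $\hat\rho_x\vee\hat\rho^e_x$, the islands near $x$ agree in the two environments, and so $\Pi_x=\Pi^e_x$.

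Since $\Pi^ev^e=v^e$, the contribution of an edge $f=(x,y)$ to the bracket therefore vanishes outside an event of probability $C\exp(-c|e-f|)$. By (6), it is always at most
$$C(|g_f|+|\tilde g_f|)\,\hat\rho_x^{\,d}\sum_{B(f,\hat\rho_x)}X^e.$$
By Hölder's inequality, its $L^p$ norm is at most $CM\exp(-c|e-f|)(|g_f|+|\tilde g_f|)$. Young's convolution inequality now gives
$$\|Z-\mathbb EZ\|_p\le C\Big\|\Big(\sum_e(1+a_e)^2|\nabla G(e)|^2(X_e^e)^2\Big)^{1/2}\Big\|_p+CM(|g|_2+|\tilde g|_2).\tag{13}$$

*Step 2: increments.* Let $x,y\in B_R$ with $R\le N$. Take $\Lambda(u)=u(x)-u(y)$ and write $G=G_{xy}$. By (3), we can take $\tilde g=0$ and $g$ supported in $B_R$, with $|g|_2^2\le C\log2R$.

Put $r_m=10\cdot2^mR$. Let $E_0$ be the set of edges of the torus within distance $r_0$ of the origin. For $m\geq1$, let $E_m$ be the set of those at distance in $(r_m/2,r_m]$. We claim that, for all $q$ and $\varepsilon$,
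$$\Sigma_m:=1_{\mathcal G}\sum_{E_m}(1+a)^2|\nabla G|^2\quad\text{satisfies}\quad\|\Sigma_m\|_q\le Cr_m^\varepsilon2^{-\alpha m}.\tag{14}$$

Let $\bar\rho$ be the maximum of $\rho$ on $B_{2r_m}$. By (6) and (7), $\Sigma_m\le C\bar\rho^{2d+1}\sum_{E_m^+}a|\nabla G|^2$. Together with (12), this covers $m=0$. It also covers the event $\{\bar\rho>r_m/100\}$, whose probability is at most $C\exp(-cr_m)$.

In the remaining case, let $z,z'$ be vertices of $E_m^+$. The sources of $G_{zz'}$ are $\Pi_z-\Pi_{z'}$, so $G_{zz'}$ is harmonic in $B_{r_m/4}$. Its increments there have the form $\mathcal E(G_{zz'},G_{ww'})$, and by (12) they are at most $C\bar\rho^{2d+1}\log r_m$. The symmetry of $\mathcal E$ and Proposition 1 give
$$|G(z)-G(z')|=|G_{zz'}(x)-G_{zz'}(y)|\le CR_0\,2^{-\alpha m}\bar\rho^{2d+1}\log r_m.$$
Let $\tilde G$ be $G$ truncated at its extreme values on $E_m^+$. Then
$$\sum_{E_m^+}a|\nabla G|^2\le\mathcal E(G,\tilde G)=\Pi\tilde G(x)-\Pi\tilde G(y)\le\operatorname{osc}_{E_m^+}G.$$
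This proves (14).

Each $X_e^e$ has the law of $X_e$, so $\|\max_{E_m}X_e^e\|_{p+1}\le Cr_m^{d/p}M$. Also $\mathbb E[(\chi(x)-\chi(y))1_{\mathcal G}]=0$ by translation invariance. For $p>4d/\alpha$, (13) and (14) give $\|(\chi(x)-\chi(y))1_{\mathcal G}\|_p\le CR^{2d/p}M$. Hence
$$\|1_{\mathcal G}\operatorname{osc}_{B_R}\chi\|_p\le CR^{3d/p}M.\tag{15}$$
By periodicity this also holds for $R>N$.

*Step 3: conclusion.* Let $e$ start at the origin. By (6) and Proposition 1, on $\mathcal G\cap\{\rho_e\le R\}$,
$$X_e\le1+C\rho_e^{d+1}R_0R^{-\alpha}(R+\operatorname{osc}_{B_R}\chi).$$
Since $\rho_e$ and $R_0$ have all moments, (15) gives
$$\mathbb P(X_e>R^{1-\alpha/2})\le CR^{3d-p}M^p.$$
For large $p$ we have $(p-3d)/(1-\alpha/2)>p+1$. Integration then yields $M^{p+1}\le CM^p$, so $M\le C$. The second assertion follows from (15). The third follows from (13), (12), (6) and (7). ∎

### 3.4 Convergence to the homogenized coefficient

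**Proposition 3.** *Let $A_N=N^{-d}\mathbb E[F1_{\mathcal G}]$. Then $A_0>0$, $|A_N-A_0|\le CN^{-d/2-1+\varepsilon}$ for every $\varepsilon>0$, and*
$$\|(F-A_0N^d)1_{\mathcal G}\|_2\le CN^{d/2}.\tag{16}$$

*Proof.* We have $F^e-F=(a_e^e-a_e)\nabla v(e)\nabla v^e(e)$. So the Efron–Stein inequality and Proposition 2 give $\operatorname{Var}(F1_{\mathcal G})\le CN^d$. In view of (9), it remains to bound $A_N-A_0$.

Write $Y\prec y_N$ if $\|Y\|_p\le CN^\varepsilon y_N$ for all $p$ and $\varepsilon$. Take a second environment, of period $N'\in[N,2N]$, that agrees with the first on $B_{N/3}$. Mark its objects with primes. We work on $\mathcal G\cap\mathcal G'$. This changes the expectations below by less than any power of $N$.

The kernels $\Pi$ and $\Pi'$ agree on $B_{N/4}$. So in that ball $u=v-v'$ is harmonic and coincides with an admissible function. Put $\mathcal Q(r)=\sum_{B_r}|\nabla u|^2$. We first show that $\mathcal Q(N/8)\prec1$.

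Fix $\gamma\in(0,1)$. Let $u_\gamma(x)$ be the average of $u$ over $B(x,N^{1-\gamma})$. Proposition 2 gives $\max_{B_{N/4}}|\nabla u_\gamma|^2\prec N^{-d+\gamma d}$. Let $n=\lceil d/\gamma\rceil$ and $s=N/(100n)$. Apply (6), (7) and (11) to $u-u_\gamma(0)$, and the Poincaré inequality to $u-u_\gamma$. For $r+2s\le N/5$ this gives
$$\mathcal Q(r)\le C(\max\rho)^{2d+3}\Big[N^{-2\gamma}\mathcal Q(r+2s)+N^d\max_{B_{N/4}}|\nabla u_\gamma|^2\Big].$$
Starting from $\mathcal Q(N/5)\prec N^d$ and iterating $n$ times, we obtain $\mathcal Q(N/8)\prec N^{\gamma d}$. Since $\gamma$ is arbitrary, $\mathcal Q(N/8)\prec1$.

Let $\eta\ge0$ be deterministic and supported in $B_{N/10}$, with $\sum\eta=1$ and $|\nabla^l\eta|\le CN^{-d-l}$ for $l=1,2$. By translation invariance,
$$A_N-A_{N'}=\mathbb E\sum_{x,i}\eta(x)(j+j')_i(x)\nabla_iu(x),$$
up to a negligible error. Since $\nabla u$ is centered, we may replace $j+j'$ by its centered version $y$, which is divergence-free. Let $\bar u$ be the mean of $u$ on $B_{N/8}$. Summation by parts turns the sum into
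$$-\sum_{x,i}y_i(x)\psi_i(x),\qquad\psi_i(x)=(u(x+z_i)-\bar u)\nabla_i\eta(x).$$
The Poincaré inequality gives $|\nabla\psi_i|_2\prec N^{-d-1}$.

Let $(\varphi_l,\lambda_l)$ be an orthonormal Dirichlet eigenbasis of the lattice Laplacian on $B_{N/8}$. By Proposition 2,
$$\sum_l\lambda_l^{-1}\Big(\sum_xy_i\varphi_l\Big)^2\prec\sum_l\lambda_l^{-1}\le CN^d\log N.$$
By the Cauchy–Schwarz inequality, $|A_N-A_{N'}|\le CN^{-d/2-1+\varepsilon}$. So $A_N$ converges at this rate to a limit $A_\infty$.

It remains to identify the limit. Any $\psi$ in (2) gives the periodic test function $x\mapsto\psi\circ T_x$. Hence $A_\infty\le A_0$.

Conversely, tile $\mathbb Z^d$ by cubes of side $N$. In each cube, compute $\chi$ from the periodized conductances of that cube, normalized to vanish at a corner. Set $\varphi=\chi$ there if $\mathcal G$ holds and $\operatorname{osc}\chi\le N^{1/4}$, and set $\varphi=0$ otherwise. Since $\langle a\rangle<\infty$, the expected energy of $\xi\cdot x+\varphi$ per cube is at most $A_NN^d+o(N^d)+CN^{d-1/2}$.

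Use in (2) the average of $\varphi(x)\circ T_{-x}$ over $x$ in one cube. By convexity, $A_0\le A_N+o(1)$. ∎

## 4. Upper bounds on tail estimates

### 4.1 A coupling estimate and a flow estimate

The first lemma is due to Marton [M]; see also [S].

**Lemma 3.** *Let $\mathbb P(\mathcal A)=\exp(-H)$. There is a coupling of $a\sim\mathbb P$ and $b\sim\mathbb P(\cdot\,|\mathcal A)$ with the following property, where $D=\{e:a_e\ne b_e\}$. If $(y_e)$ is a function of $a$ alone, or of $b$ alone, then*
$$\mathbb E\sum_{e\in D}|y_e|\le\Big(2H\,\mathbb E\sum y_e^2\Big)^{1/2}.$$

*Proof.* Order the edges. Let $f_i$ be the conditional density of $b_i$ given the earlier coordinates, with respect to the law of one conductance. Couple $a_i$ and $b_i$ maximally, one edge after the other.

Given $a$ and $b_{<i}$, the probability that $a_i\ne b_i$ is $(1-f_i(a_i))_+$. Given $b$, it is $(1-1/f_i(b_i))_+$. Now
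$$(1-f)_+^2+f(1-1/f)_+^2\le2(f\log f-f+1).$$
By the chain rule for entropy, the expected sum of the squares of either family is at most $2H$. Apply the Cauchy–Schwarz inequality. ∎

The second lemma lets us divert a current from $n$ edges at total cost $n^{d/(d-1)}$. We need it for vector-valued flows, because the current is bounded only in $L^p(\mathbb P)$.

**Lemma 4.** *Let $j$ be a divergence-free flow on the torus with values in a Banach space, with $|j|_\infty\le1$. Let $E_*$ be a set of at most $n$ edges, $n\ge1$. Then there is a divergence-free flow $g$ such that*
$$g=j\text{ on }E_*,\qquad|g|_\infty\le C_d,\qquad|g|_1\le C_d\,n^{d/(d-1)}.$$

*Proof.* Let $\ell=\lceil Mn^{1/(d-1)}\rceil$, where $M=M(d)$ is large. If $\ell>N$, take $g=j$.

Otherwise, give each edge capacity $1$ and join each site to a sink with capacity $1/\ell$. A minimal cut between the endpoints of $E_*$ and the sink is given by a set $U$ that contains these endpoints and satisfies
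$$|\partial U|+|U|/\ell\le C_dn.$$
Here $\partial U$ is the edge boundary.

A maximal flow saturates $\partial U$. Decomposing it gives, for each $e\in\partial U$, a probability measure on paths outside $U$ that start at the outer endpoint of $e$. In total these paths put mass at most $1$ on each edge, and mass at most $1/\ell$ ends at each site.

Among all such systems of paths, choose one of minimal total length. If some mass continues from a site, then mass exactly $1/\ell$ ends there, since otherwise a little more could be stopped. There are at most $\ell|\partial U|$ such sites. So the total length is at most $2d\ell|\partial U|$.

Let $E_U$ be the set of edges touching $U$. Let $y$ be a flow on $E_U$ with zero divergence on $U$ and $|y|_\infty\le1$. Extend it to a flow $\varphi$ by sending its outflow through each $e\in\partial U$ along the paths attached to $e$. Then
$$|\varphi|_\infty\le1,\qquad|\varphi|_1\le C_dn\ell,\qquad|\operatorname{div}\varphi|_\infty\le1/\ell,\qquad|\operatorname{div}\varphi|_1\le C_dn.$$
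Let $\kappa$ be the flow (3) from $0$ in a cube $B$ of side $\ell$, and put
$$\varphi'=|B|^{-1}1_B*\varphi+\kappa*\operatorname{div}\varphi.$$
Then $\operatorname{div}\varphi'=\operatorname{div}\varphi$ and $|\varphi'|_1\le C_dn\ell$. Splitting the second convolution at distance $r=(n\ell)^{1/d}$ gives
$$|\varphi'|_\infty\le C_d\big(n\ell^{1-d}+r/\ell+nr^{1-d}\big)\le C_dM^{-(d-1)/d}\le1/2.$$

Thus $\mathcal Ty=\varphi-\varphi'$ is divergence-free and linear in $y$. On $E_U$, the flow $y-\mathcal Ty$ again has zero divergence on $U$, and its norm is at most $1/2$. Put $y_0=j|_{E_U}$ and $y_{i+1}=(y_i-\mathcal Ty_i)|_{E_U}$. The flow $g=\sum_i\mathcal Ty_i$ has the required properties. ∎

### 4.2 Approximation by a periodic environment

Recall $J_-$ from (1), and define
$$I_N(t)=-\log\mathbb P(|\bar a_N-\langle a\rangle|\ge t),\qquad\mathcal R_N(t)=\min\{I_N(t),\ J_-(tN^d)\}.$$

**Theorem 1.** *Let $d\ge2$ and assume (H). There are constants $c,C>0$, depending only on $d$ and the law of $a$, such that for $N\ge C$ and $0<t\le c$,*
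$$c\exp\big(-C\mathcal R_N(Ct)\big)\le\mathbb P\big(|\dot{\mathcal D}_N-\mathcal D_0|\ge t\big)\le C\exp\big(-c\mathcal R_N(ct)\big).$$
*The upper bound holds for every $t>0$.*

**Corollary 1.** *Assume (H).*

1. *There are $c,C>0$ such that $\mathbb P(|\dot{\mathcal D}_N-\mathcal D_0|\ge tN^{-d/2})\le C\exp(-ct^2)$ for all $t$ and $N$ if and only if $\langle\exp(\lambda a)+\exp(\lambda/a)\rangle<\infty$ for some $\lambda>0$.*
2. *If $\langle a^2\rangle<\infty$, then $\operatorname{Var}\dot{\mathcal D}_N^{11}\asymp\mathbb E|\dot{\mathcal D}_N-\mathcal D_0|^2\asymp N^{-d}$, and Theorem 1 also holds with $\mathbb E\dot{\mathcal D}_N$ in place of $\mathcal D_0$.*
3. *If $a$ has an exponential moment, Theorem 1 holds with $t^2N^d$ in place of $I_N(t)$.*

The following table gives the crack cost for some laws.

| Law near $0$ | Order of $J_-(V)$ for large $V$ |
|---|---|
| $\mathbb P(a=0)>0$ | $V^{1-1/d}$ |
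| $-\log\mathbb P(a\le s)\asymp\log(1/s)$ | $V^{1-1/d}\log V$ |
| $-\log\mathbb P(a\le s)\asymp s^{-\gamma}$, $0<\gamma\le1$ | $V^{1-(1-\gamma)/d}$ |

In particular, for Bernoulli percolation with $p_c<p<1$ and $CN^{-d/2}\le t\le c$,
$$-\log\mathbb P(|\dot{\mathcal D}_N-\mathcal D_0|\ge t)\asymp\min\{t^2N^d,\ t^{1-1/d}N^{d-1}\}.$$
The Gaussian regime then ends at $t\asymp N^{-d/(d+1)}$.

The main step is an estimate for the energy $F$. Put
$$J_+(V)=V\inf_{0<s\le V}\frac1s\Big(1+\log\frac1{\mathbb P(a\ge s)}\Big).$$
The substitutions $n=Vs$ in $J_-$ and $n=V/s$ in $J_+$ show that both functions are nondecreasing.

**Theorem 2.** *Assume (H). For $0<V\le N^d$ and either choice of sign,*
$$\mathbb P\big(\pm(F-A_0N^d)\ge C_1V\big)\le C\exp\big(-c\min\{V^2N^{-d},J_\pm(V)\}\big).$$

Fix the sign and put $h=\frac12\min\{V^2N^{-d},J_\pm(V)\}$. We may assume $h\ge1$. Then $h\le V$ and $N^{d/2}\le\sqrt{hN^d}\le V$. For a large constant $k_1$, choose the threshold
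$$k=\lceil k_1(N^d/h)^{1/(26d)}\rceil.$$
For large $N$ it satisfies $k\le\sqrt N$, and
$$k^{9d+8}h\le C\sqrt{hN^d}\le CV.\tag{17}$$

Give each edge of conductance $s$ an integer mark $\mu_e$. It is $\lceil1-\log\mathbb P(a\ge s)\rceil$ for the sign $+$, and $\lceil1-\log\mathbb P(a\le s)\rceil$ for the sign $-$. The marks are independent, and $\mathbb P(\mu_e>n+1)\le\exp(-n)$. Let $E_K$ be the set of edges of the torus that touch $K$.

**Lemma 5.** *The event $\{\sum_{E_K}\mu_e\le h\}$ has probability at least $1-C\exp(-ch)$. On this event, the pair $(K,\mu|_{E_K})$ takes at most $\exp(Ch)$ values.*

*Proof of Lemma 5.* Consider the sets of $m$ sites of the torus whose $r$-connected components all have at least $l\ge1$ sites. Choosing a root and a spanning tree in each component shows that their number is at most
$$(3N^dl/m)^{m/l}(C_dr^d)^m.\tag{18}$$
Fix a small $\varepsilon=\varepsilon(d)$. If $m\ge\varepsilon h/(9L)^d$, $l\ge k/(9L)^d$ and $k_1$ is large, the first factor is at most $2^m$.

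Every $*$-component of $K$ on the torus has at least $k$ sites. Take a maximal subset of $K$ with mutual distances greater than $4L$. Applying (18) to it, with $r=9L$ and $l=k/(9L)^d$, gives
$$\mathbb P(|K|>\varepsilon h)\le\sum_{m\ge\varepsilon h/(9L)^d}(C_dL^d\beta)^m\le C\exp(-ch).$$

Now apply (18) with $r=1$ and $l=k$, noting that its first factor increases with $m$. There are at most $\exp(C_d\varepsilon h)$ possible sets $K$ with $|K|\le\varepsilon h$. For each fixed set, the marks on $E_K$ sum to more than $h$ with probability at most $\exp(C_d\varepsilon h-h/2)$. This proves the first claim if $\varepsilon$ is small.

On the event we have $|K|\le h$. So there are at most $\exp(C_dh)$ choices of $K$, and at most $2^h$ choices of the marks. ∎

*Proof of Theorem 2.* Suppose that the deviation event has at least twice the exceptional probability bound of Lemma 5. It then contains an event $\mathcal A$, with $\mathbb P(\mathcal A)\ge\exp(-Ch)$, on which $K$ and $\mu|_{E_K}$ are constant and $\sum_{E_K}\mu_e\le h$.

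Couple $a$ and $b$ by Lemma 3. The objects $\mathcal G,v,j,X$ refer to $a$, with the threshold of Section 3.3. The objects $K,\mu,\rho,\Gamma$ refer to $b$, with the threshold $k$. Thus $K$ and its marks are deterministic. We will show that
$$\mathbb E\big[\pm(F(b)-F(a))1_{\mathcal G}\big]\le CV,\tag{19}$$
with $C$ independent of $C_1$. By (16), this implies $C_1\mathbb P(\mathcal G)\le C$, which is false for large $C_1$.

*Step 1: small defects.* Put
$$Y_e=\rho_e^{2d+2},\qquad X_e^*=\sup_f\frac{X_f}{1+|e-f|}.$$
By Proposition 2, all moments of $X_e^*$ are bounded. Since $\mathbb P(\mathcal A)\ge\exp(-Ch)$, Jensen's inequality, (4) and (17) give
$$\mathbb E\sum\Theta_eY_e^4\le C\sum\Theta_e+CV\tag{20}$$
for deterministic $0\le\Theta_e\le C$. Apply Lemma 3 to both terms of $Y_e(X_e^*)^2\le Y_e^2+(X_e^*)^4$, and use (20) with $\Theta=1$. We obtain
$$\mathbb E\sum_{e\in D}Y_e(X_e^*)^2\le C\sqrt{hN^d}\le CV.\tag{21}$$

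*Step 2: the sign $+$.* Let $e\in E_K$. If $b_e\ge V$, then $\mu_e\ge J_+(V)>h$, which is excluded. So $b_e<V$, and the definition of $J_+$ gives $b_e\le V\mu_e/h$.

Consider the clusters of high edges of $b$ that lie outside $K$ and contain an edge of $D$. On each of them, replace $v$ by its value at the first vertex. Use the resulting function as a test function for $F(b)$.

A modified cluster containing $e\in D$ lies in $B(e,\rho_e)$, and $v$ changes on it by at most $C\rho_e^2X_e^*$. The energy can increase only on high edges of $E_K$, on non-high edges of $D$, and on non-high edges touching a modified cluster. Hence, on $\mathcal G$,
$$F(b)-F(a)\le\frac Vh\sum_{E_K}\mu_eX_e^2+C\sum_DY_e(X_e^*)^2.$$
The marks are deterministic, so (19) follows from (21).

*Step 3: the sign $-$.* Let $n=V^{1-1/d}$ and
$$E_*=\{e\in E_K:\mu_e\ge h/n\}.$$
This is a deterministic set of at most $n$ edges. If $b_e\le V^{-1/d}$, then $\mu_e\ge J_-(V)/n\ge h/n$. Therefore every $e\in E_K\setminus E_*$ has $b_e>V^{-1/d}$, and (1) gives
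$$1/b_e\le V\mu_e/h.\tag{22}$$

Apply Lemma 4 to $j1_{\mathcal G}$, viewed as a flow with values in $L^4(\mathbb P)$. We obtain a random divergence-free flow $g$, equal to $j1_{\mathcal G}$ on $E_*$. The numbers $\Theta_e=\|g_e\|_4$ satisfy $\Theta_e\le C$ and $\sum\Theta_e\le CV$.

Work on $\mathcal G$. Let $v_b$ be an admissible minimizer for $b$, and let $w=v_b-v$, which is periodic. Then
$$F(b)-F(a)=\sum\big(b|\nabla v_b|^2-a|\nabla v|^2-2j\nabla w\big).$$
Outside $D$, the summand equals $b|\nabla w|^2$. On every edge, it is at least $\frac12(b\wedge1)|\nabla w|^2-X^2-2j\nabla w$. Put
$$\mathcal Q=\sum(b\wedge1)|\nabla w|^2,\qquad y=j1_{D\cup E_K}-g.$$
Since $\sum g\nabla w=0$, we get
$$F(a)-F(b)\le\sum_{D\cup E_K}X^2+2\sum y\nabla w-\tfrac12\mathcal Q.$$

The flow $y$ vanishes on $E_*$. On $E_K\setminus E_*$ we use
$$2|y\nabla w|\le\tfrac14(b\wedge1)|\nabla w|^2+4(1+1/b)y^2.$$
For $e\notin E_K$, (5) applied to $v_b$ gives
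$$|\nabla w(e)|\le C\rho_e^{d+1}X_e^*+\sum_{\Gamma_e}|\nabla w|.$$
The edges of $\Gamma_e$ are moderate for $b$. So (7) yields
$$2\sum_{e\notin E_K}|y\nabla w|\le\tfrac14\mathcal Q+C\sum_{e\notin E_K}Y(y^2+|y|X^*).$$
The terms in $\mathcal Q$ cancel. With (22), we arrive at
$$F(a)-F(b)\le C\sum_{E_K}\Big(1+\frac{V\mu_e}h\Big)(X_e^2+g_e^2)+C\sum_DY_e(X_e^*)^2+C\sum Y_e\big(g_e^2+|g_e|X_e^*\big).$$

The first sum has expectation at most $C(h+V)$. The second is bounded by (21). By Hölder's inequality, each term of the third has expectation at most $C\Theta_e\|Y_e\|_2\le C\Theta_e\mathbb EY_e^4$. By (20), these add up to at most $CV$. This proves (19). ∎

## 5. Lower bounds on tail estimates

### 5.1 Three ways of producing a deviation

**Proposition 4.** *Let $0<t\le t_0$, where $t_0$ is a small constant, and put $V=tN^d$. For every $z\in\mathbb R$,*
$$\mathbb P(|\dot{\mathcal D}_N^{11}-z|\ge ct)\ge c\exp\big(-C\min\{t^2N^d,J_+(V),J_-(V)\}\big),\tag{23}$$
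$$\mathbb P(|\bar a_N-z|\ge ct)\ge c\exp\big(-C\min\{t^2N^d,J_+(V)\}\big).\tag{24}$$

*Proof.* The case $t<N^{-d/2}$ follows from the case $t=N^{-d/2}$, so assume $t\ge N^{-d/2}$. Take $\xi=z_1$, and let $Z$ denote $\dot{\mathcal D}_N^{11}$ or $\bar a_N$.

We will modify $a\sim\mathbb P$ into an environment $b$ whose law has a density $f$ with $\mathbb Ef^2\le\exp(H)$. The modification will ensure that $|Z(a)-Z(b)|\ge2ct$ with probability at least $c$. In that case one of $Z(a)$, $Z(b)$ is at distance at least $ct$ from $z$. The Cauchy–Schwarz inequality then gives $\mathbb P(|Z-z|\ge ct)\ge c\exp(-H)$.

We use the following second moment bound:
$$\mathbb EW\ge cV\ \text{ and }\ \|W_+\|_2\le CV\quad\Longrightarrow\quad\mathbb P(W\ge cV/2)\ge c'.\tag{25}$$
Recall also that $F/N^d\to A_0$, $\bar a_N\to\langle a\rangle$ and $\dot{\mathcal D}_N^{11}\to\theta$ in probability.

*Step 1: the term $t^2N^d$.* Let $a_-$ be the minimum of the support of $a$. There is a point $a_+$ of the support with
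$$a_-<\theta\big(a_-+(d-1)a_+\big).\tag{26}$$
This is clear if $a_-=0$ or if the support is unbounded. Otherwise let $a_+$ be its maximum. We have $A_0\ge\langle1/a\rangle^{-1}$, and Kantorovich's inequality gives $\langle a\rangle\langle1/a\rangle\le(a_-+a_+)^2/(4a_-a_+)$. So the right side of (26) is at least $2a_-a_+/(a_-+a_+)>a_-$.

Condition the law of $a$ on small neighbourhoods of $a_-$ and $a_+$. This gives laws $\nu_\pm$ with bounded densities and bounded supports, whose means $m_\pm$ still satisfy (26).

Place $\asymp(N/R)^d$ cubes of a fixed side $R$ at mutual distance at least $3$. Select each independently with probability $t$. Resample the edges touching a selected cube, from $\nu_-$ in direction $z_1$ and from $\nu_+$ in the other directions. Each cube contributes a factor at most $1+Ct^2$ to $\mathbb Ef^2$, so $H\le Ct^2N^d$.

In each selected cube, replace $v$ by $x_1+\chi(x_B)$, where $x_B$ is a corner. Call the result $u$. On $\mathcal G$,
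$$(F-\theta S)(a)-(F-\theta S)(b)\ge W:=1_{\mathcal G}\sum\big(a|\nabla v|^2-b|\nabla u|^2+\theta(b-a)\big).$$
By Proposition 2, the edges leaving a cube contribute $o(R^d)$ in expectation. Since $A_0=\theta d\langle a\rangle$, the expected contribution of a selected cube is at least
$$R^d\big[\theta(m_-+(d-1)m_+)-m_--o(1)\big]$$
as $R,N\to\infty$. Fix $R$ so that this is positive. The positive part of each contribution is bounded in $L^2$, so (25) applies.

Now
$$S(b)\big(\dot{\mathcal D}^{11}_N(a)-\dot{\mathcal D}^{11}_N(b)\big)=(F-\theta S)(a)-(F-\theta S)(b)+\big(\dot{\mathcal D}^{11}_N(a)-\theta\big)\big(S(b)-S(a)\big).$$
The last term is $o(V)$ in probability, because $\mathbb E|S(b)-S(a)|\le CV$. Also $S(b)\le CN^d$ with probability tending to one. This proves the bound for $\dot{\mathcal D}_N^{11}$.

For $\bar a_N$, select single edges with probability $t$. Resample them from the law of $a$ conditioned on a bounded interval above $\langle a\rangle$. Then apply (25) to $S(b)-S(a)$.

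*Step 2: the term $J_+(V)$.* Let $s_0$ be a large constant. The values $s<s_0$ in the definition of $J_+$ cost at least $V/s_0\ge t^2N^d/s_0$, so Step 1 covers them.

Let $s_0\le s\le V$ with $\mathbb P(a\ge s)>0$. Fix $n=\lceil V/s\rceil$ edges at mutual distance at least $5$. Resample those that have no adjacent high edge, from the law of $a$ conditioned on $a\ge s$. Then $H\le-n\log\mathbb P(a\ge s)$.

On each resampled edge, give the second endpoint the value of $v$ at the first. By Proposition 2 and Markov's inequality, with probability at least $1/2$,
$$F(b)\le F(a)+Cn,\qquad S(b)\ge S(a)+ns/2-Cn.$$
Here $C$ does not depend on $s_0$. For large $s_0$, it follows that with probability at least $1/3$ the mean $\bar a_N$ increases and $F/S$ decreases, each by at least $ct$.

*Step 3: the term $J_-(V)$.* Step 1 again covers the values $s>1/s_0$. Let $V^{-1/d}\le s\le1/s_0$ with $\mathbb P(a\le s)>0$. Put $r=\lceil1/s\rceil$ and $n=\lceil Vs^d\rceil$, so that $nr^d\asymp V$. If $t_0$ is small, the torus contains $n$ disjoint translates of $B_{2r}$.

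In each translate, with coordinates centered there, let
$$\zeta(x)=(r-|x|)_+1_{\{x_1\ge0\}},$$
and put $\zeta=0$ elsewhere. Let $\mathcal K$ be the set of all edges $(x-z_1,x)$ with $x_1=0$ and $|x|<r$ in these coordinates. Resample the edges of $\mathcal K$ from the law of $a$ conditioned on $a\le s$. Then $H\le-CVs\log\mathbb P(a\le s)$.

Use the test function $v+\tau\zeta$ and the identity $\sum j\nabla\zeta=0$. Since $0\le\dot{\mathcal D}^{11}_N\le1$, we find on $\mathcal G$ that $S(b)(\dot{\mathcal D}^{11}_N(a)-\dot{\mathcal D}^{11}_N(b))$ is at least
$$W=1_{\mathcal G}\Big[2\tau\sum_{\mathcal K}j\nabla\zeta-\tau^2\sum_{e\notin\mathcal K}a|\nabla\zeta|^2-2s\sum_{\mathcal K}(X^2+\tau^2r^2)-\sum_{\mathcal K}a\Big].$$
The energy $F$ is the sum of $j$ over the edges in direction $z_1$. So $\mathbb E[j(e)1_{\mathcal G}]=A_N\ge c$ for these edges. Therefore
$$\mathbb EW\ge nr^d(c\tau-C\tau^2-C/r),\qquad\|W_+\|_2\le CV.$$
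Take $\tau$ small, then $s_0$ large, and apply (25). ∎

### 5.2 Proofs of the main results

*Proof of Theorem 1.* Put $\tilde{\mathcal R}(t)=\min\{t^2N^d,J_+(tN^d),J_-(tN^d)\}$. Since $F/S$ and $\theta$ lie in $[0,1]$, we may assume $t\le1$, and we have
$$|F/S-\theta|\le C\big(|N^{-d}F-A_0|+|\bar a_N-\langle a\rangle|\big).\tag{27}$$
Apply Theorem 2 with $\xi=z_i$ and $\xi=(z_i\pm z_l)/\sqrt2$. This gives
$$\mathbb P(|\dot{\mathcal D}_N-\mathcal D_0|\ge t)\le\exp(-I_N(ct))+C\exp(-c\tilde{\mathcal R}(ct)).$$
By (24), $\mathcal R_N(c't)\le C+C\tilde{\mathcal R}(ct)$ for a small constant $c'$. The upper bound follows.

For the lower bound, let $p(t)=\mathbb P(|\dot{\mathcal D}_N^{11}-\theta|\ge t)$. By (23),
$$p(ct)\ge c\exp(-C\tilde{\mathcal R}(t))\ge c\exp(-CJ_-(tN^d)).$$
Let $t$ be small. If $|F/S-\theta|<t$ and $|N^{-d}F-A_0|<C_1t$, then $|\bar a_N-\langle a\rangle|<Ct$. Hence Theorem 2 and the last display give
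$$\exp(-I_N(Ct))\le p(t)+C\exp(-c\tilde{\mathcal R}(t))\le Cp(ct)^{c'}.$$
Together these two bounds give $p(ct)\ge c\exp(-C\mathcal R_N(Ct))$. ∎

*Proof of Corollary 1.* If $a$ has an exponential moment, Bernstein's inequality and (24) give, for small $t$,
$$ct^2N^d-1\le I_N(t)\le C+Ct^2N^d.$$
This proves part 3. If $1/a$ also has an exponential moment, then $J_-(V)\ge cV$. This proves sufficiency in part 1, since bounded values of $N$ only affect the constants.

Conversely, suppose that the Gaussian bound holds. Theorem 1 then gives a fixed $t_1>0$ such that $\mathcal R_N(t_1)\ge cN^d$ for all large $N$. The bound on $J_-$ yields $\mathbb P(a\le s)\le\exp(1-c/s)$ for all $s>0$. The bound on $I_N$ yields
$$\mathbb P\big(a\ge dN^d(\langle a\rangle+t_1)\big)\le\exp(-cN^d).$$
So both $a$ and $1/a$ have an exponential moment.

In part 2, the upper bound $CN^{-d}$ follows from (16) and (27). The lower bound follows from (23) with $t=N^{-d/2}$. In particular, $|\mathbb E\dot{\mathcal D}_N-\mathcal D_0|\le C_2N^{-d/2}$.

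For $t\ge2C_2N^{-d/2}$, changing the centering therefore only changes the constants. For smaller $t$, the probability is bounded below by (23), and $\mathcal R_N(ct)\le C$ by (24). ∎
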